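\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\iprod}[2]{\langle#1|#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Energy Cost of Entropic Time:\\ \large{Bounds for Collapse in Position}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The connection between \emph{entropic time}, the information accumulated in successive collapses of the wavefunction, and the non-conservation of energy is made quantitative for collapses in position that exert no mean force. For translation-covariant collapses on $d$ free or harmonically bound degrees of freedom, it is shown that a rate of $r$ nats per unit of \emph{parametric time} requires a heating power of at least $\hbar r^{2}/(6\sqrt{3}\,d)$. This holds for all masses and for collapses of any shape, strength and timing, and the resulting limit on $r$ is optimal to within a factor of two. The bound is extended to unstable and anharmonic potentials and, with a weaker dependence on $d$, to collapses whose heating is merely independent of the state. For free particles with no symmetry assumed of the collapses, the energy gained is shown to grow at least as $(\hbar r/2)\log t$, and a soluble model attains logarithmic growth. On a ring, the same model runs indefinitely with no change of energy on any branch.
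\end{abstract}

\tableofcontents

%***************************************************************
\section{Introduction}
%***************************************************************
A collapse of the wavefunction settles a question that was previously open, and so produces information. It also interrupts the unitary evolution on which the conservation of energy rests. One may therefore ask how much energy has to accompany a given amount of information.

Vaughan~\cite{vaughan} discusses both effects. He assigns the information $-\log w$ to a collapse onto an outcome of Born weight $w$, and uses the running total to define an \emph{entropic time}, distinct from the \emph{parametric time} of the Schr\"odinger equation. He then shows that energy is conserved if collapse is subjective but, in general, is not if collapse is objective. His argument sets no minimum on the violation, and it relates energy to information only when the Born weights are assumed to be Boltzmann factors. Martellini~\cite{martellini} has since derived the same logarithmic clock from axioms, leaving its physical rate as a separate problem.

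On the side of energy, Pearle~\cite{pearle} and Carroll and Lodman~\cite{carroll} have shown that collapse can change the energy expectation value even when the apparatus is included. The strongest model-independent result that we know of is due to Donadi, Ferialdi and Bassi~\cite{donadi}. They prove that any translation-covariant, non-signalling dynamics that localises a particle must change the mean or the spread of its momentum. The theorem is qualitative and makes essential use of covariance. Quantitative minima have been found by Piccione~\cite{piccione}, who optimises the heating of particular models over smearing profiles of a fixed width. Other recent bounds on the production of records refer to a temperature, through Landauer erasure~\cite{pirovano} or through a conjectured Planckian limit on dynamical entropy~\cite{cao}.

No minimum cost can be attached to a single collapse, since two well-separated wave packets can be told apart without changing the mean energy. To go on gaining information, however, the system must keep producing new alternatives. In this paper we show that this has a cost. For translation-covariant collapses acting on $d$ free or harmonically bound degrees of freedom, the rate $r$ of entropic time and the heating power $\Pow$ obey
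\begin{equation}
\Pow \ge \frac{\hbar r^{2}}{6\sqrt{3}\,d}. \label{eq:headline}
\end{equation}
No mass, length or temperature appears. The inequality has the form of Pendry's limit~\cite{pendry} on the information carried by a channel with a given energy flux, although here there is no signal and $\Pow$ is the back-action on the system itself. We also show that free particles gain unbounded energy at any steady positive rate even without covariance. Our collapses are a narrower class than the maps of Ref.~\cite{donadi}, being the ideal measurements of Ref.~\cite{vaughan} with position as the pointer observable.

We begin in Section~\ref{sec:measurement} by defining the information and energy gained in such a collapse. In Section~\ref{sec:time} we obtain the bounds and test them against two soluble models. Section~\ref{sec:discussion} returns to the distinction between subjective and objective collapse. The longer derivations are given in the Appendix.

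%***************************************************************
\section{Entropy and position measurement}\label{sec:measurement}
%***************************************************************
\subsection{The system}
We use mass-weighted coordinates $x\in\mathbb{R}^{d}$ and natural logarithms, and put $\hbar=1$ except where it is displayed. The Hamiltonian is $H=\frac{1}{2}|p|^{2}+V(x)$, with
\begin{equation}
V(x) = \tfrac{1}{2}x\cdot Ax + b\cdot x + \int\cos(k\cdot x+\theta)\,d\mu(k,\theta). \label{eq:V}
\end{equation}
Here $A$ is a real symmetric matrix, which we rotate to diagonal form with entries $a_{i}$, and $\mu$ is a finite positive measure. We define
\begin{equation}
\Lambda = \sum_{a_{i}<0}|a_{i}|^{1/2}, \qquad B = \int|k|^{2}d\mu,
\end{equation}
and assume that $B$ is finite. Thus $\Lambda$ is the sum of the positive Lyapunov exponents of the quadratic part, whilst $B$ measures the anharmonicity. Smooth, rapidly decaying pair potentials are of this form. All states are taken to have finite variances in position and momentum, a property which $H$ preserves.

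\subsection{Relative states}\label{sec:relative}
An ideal measurement of position attaches a normalised relative state to each configuration,
\begin{equation}
\psi(x)\ket{\R_{0}} \to \psi(x)\ket{\R(x)}.
\end{equation}
We take $\ket{\R(x)}$ to have bounded, continuous first derivatives. Let $y$ label the possible records, which may be discrete or continuous, and put $K(x,y)=\iprod{y}{\R(x)}$. The record $y$ occurs with probability density $w(y)$ and leaves the state $\psi_{y}$, where
\begin{equation}
w(y) = \int|K(x,y)\psi(x)|^{2}dx, \qquad \psi_{y}(x) = \frac{K(x,y)\psi(x)}{\sqrt{w(y)}}.
\end{equation}
Averaged over records, the momentum changes by $-\rmi\int\iprod{\R}{\nabla\R}|\psi|^{2}dx$. We require throughout that a collapse exert no mean force, that is,
\begin{equation}
\iprod{\R(x)}{\nabla\R(x)} = 0. \label{eq:noforce}
\end{equation}
This is automatic if $K$ is real. Without it, an arbitrary potential could be hidden in the phase of $\ket{\R(x)}$.

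We call a collapse \emph{homogeneous} if translations act on the records by maps $y\mapsto y+a$ that preserve the measure $dy$ and satisfy $K(x+a,y+a)=K(x,y)$ for all $a\in\mathbb{R}^{d}$. A Ghirardi-Rimini-Weber (GRW) localisation~\cite{grw} of one of several distinguishable particles is homogeneous, and remains so if the Gaussian is replaced by another profile.

\subsection{Information and energy gained on collapse}
We define the advance of entropic time, or \emph{tick}, as the relative entropy of the new Born distribution with respect to the old,
\begin{equation}
\Delta\T(y) = \int|\psi_{y}|^{2}\log\frac{|\psi_{y}|^{2}}{|\psi|^{2}}\,dx \ge 0. \label{eq:tick}
\end{equation}
If the collapse retains a region of Born weight $w$ and discards the rest, this is $-\log w$, as in Refs.~\cite{vaughan,martellini}. If the record is noise unrelated to the system, it is zero. Its mean is the mutual information between the record $Y$ and a position $X$ drawn from $|\psi|^{2}$,
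\begin{equation}
\Ex\,\Delta\T = I(X;Y) = h(\psi)-\Ex\,h(\psi_{y}), \qquad h(\psi) = -\int|\psi|^{2}\log|\psi|^{2}dx. \label{eq:meantick}
\end{equation}

The averaged position distribution, and hence the mean potential energy, is unchanged by the collapse. By \eqref{eq:noforce}, there is no cross term in $\|\nabla(\psi\R)\|^{2}$. The mean gain in energy is therefore
\begin{equation}
\Delta E = \int\eps(x)|\psi(x)|^{2}dx, \qquad \eps(x) = \frac{1}{2}\sum_{i}\|\partial_{i}\R(x)\|^{2}. \label{eq:energy}
\end{equation}
For a homogeneous collapse, $\eps$ is a constant.

\subsection{Histories}
A history starts from a state $\psi_{0}$ and alternates unitary evolution with collapses. The time and form of the next collapse may depend in any way on the earlier records and on independent random numbers. We ask only that finitely many collapses occur in any bounded interval. Let $\T(t)$ and $Q(t)$ be the expected sums of $\Delta\T$ and $\Delta E$ up to parametric time $t$, and put
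\begin{equation}
r = \limsup_{t\to\infty}\frac{\T(t)}{t}, \qquad \Pow = \limsup_{t\to\infty}\frac{Q(t)}{t}.
\end{equation}

All of our bounds come from the following observation. Suppose that a quantity $L(\psi,t)\ge0$ grows at a rate of at most $\nu(t)\ge0$ under unitary evolution, and that every permitted collapse satisfies
\begin{equation}
\Ex\left[L(\psi_{y},t)+\Delta\T(y)\right] \le L(\psi,t)+c(t)\Delta E \nonumber
\end{equation}
with $c\ge0$. We add these inequalities over the first $n$ collapses up to time $t$, take expectations and discard the final value of $L$. Letting $n\to\infty$, monotone convergence gives
\begin{equation}
\T(t) \le L(\psi_{0},0)+\int_{0}^{t}\nu(s)\,ds+\int_{0}^{t}c(s)\,dQ(s). \label{eq:sum}
\end{equation}

%***************************************************************
\section{Entropic time and energy}\label{sec:time}
%***************************************************************
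\subsection{Homogeneous collapse}
\subsubsection{A phase-space entropy}
The position entropy $h$ cannot serve as $L$, since it is unbounded below and can grow arbitrarily fast. We use a coarser entropy instead. Fix a frequency $\w>0$ and put
\begin{equation}
\w_{i} = \max\left(\w,|a_{i}|^{1/2}\right), \qquad \sigma_{i}^{2} = \frac{\sqrt{3}}{2\w_{i}}, \qquad \sigma^{2} = \frac{\sqrt{3}}{2\w} \ge \sigma_{i}^{2}. \label{eq:widths}
\end{equation}
Let $G(q,p)$ be the Wigner function of the state, smoothed by a Gaussian of variance $\sigma_{i}^{2}$ in $q_{i}$ and $\w_{i}^{2}\sigma_{i}^{2}$ in $p_{i}$. Writing $z=(q,p)$ and normalising $G$ with respect to $dz=dq\,dp/(2\pi)^{d}$, we define
\begin{equation}
S_{\w} = -\int G\log G\,dz.
\end{equation}
This is a smoothed form of the Wehrl entropy~\cite{wehrl}. It satisfies\footnote{See Appendix~\ref{app:density}.}
\begin{equation}
0 \le S_{\w}(\psi) \le d+\frac{1}{2}\sum_{i}\log\left[\left(\operatorname{Var}x_{i}+\sigma_{i}^{2}\right)\left(\operatorname{Var}p_{i}+\w_{i}^{2}\sigma_{i}^{2}\right)\right]. \label{eq:Srange}
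\end{equation}

Two further properties hold for every state, however far from Gaussian. Under unitary evolution,\footnote{See Appendix~\ref{app:unitary}.}
\begin{equation}
\frac{dS_{\w}}{dt} \le \sum_{i}\frac{|a_{i}-\w_{i}^{2}|}{2\w_{i}}+\frac{\sqrt{3}B}{\w}, \label{eq:unitary}
\end{equation}
whilst under a homogeneous collapse,\footnote{See Appendix~\ref{app:homogeneous}.}
\begin{equation}
\Ex\left[S_{\w}(\psi_{y})+\Delta\T(y)\right] \le S_{\w}(\psi)+\frac{3\sqrt{3}}{\w}\Delta E. \label{eq:collapse}
\end{equation}
Each tick must therefore be paid for either by a reduction in $S_{\w}$, which the Hamiltonian can restore only at a limited rate, or by energy.

\subsubsection{The bound on entropic time}
The $i$th term of the sum in \eqref{eq:unitary} is at most $\w/2$ if $a_{i}\ge0$, and at most $|a_{i}|^{1/2}+\w/2$ if $a_{i}<0$. Inserting \eqref{eq:unitary} and \eqref{eq:collapse} into \eqref{eq:sum} gives our main result. \emph{For every history of homogeneous collapses, every $t\ge0$ and every $\w>0$,}
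\begin{equation}
\T(t) \le S_{\w}(\psi_{0})+\frac{3\sqrt{3}}{\hbar\w}Q(t)+\left(\Lambda+\frac{\w d}{2}+\frac{\sqrt{3}B}{\w}\right)t. \label{eq:main}
\end{equation}
Dividing by $t$, letting $t\to\infty$ and then minimising over $\w$, we find
\begin{equation}
r \le \Lambda+\left[6\sqrt{3}\,d\left(\frac{\Pow}{\hbar}+\frac{B}{3}\right)\right]^{1/2}. \label{eq:rate}
\end{equation}
For free particles, harmonic traps and harmonic crystals, $\Lambda=B=0$ and we obtain \eqref{eq:headline}.

More can be said at low rates if $B=0$ and all $a_{i}\ge\Omega^{2}>0$. Choosing $\w=\Omega$ makes the right-hand side of \eqref{eq:unitary} vanish, so that
\begin{equation}
Q(t) \ge \frac{\hbar\Omega}{3\sqrt{3}}\left[\T(t)-S_{\Omega}(\psi_{0})\right].
\end{equation}
In a trap, each nat beyond the initial store has a fixed minimum cost, however slowly it is acquired.

\subsubsection{A Gaussian model}\label{sec:gaussian}
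To see how much is lost in \eqref{eq:rate}, we use the familiar steady state of a Gaussian position measurement~\cite{doherty}, allowing the profile a complex width. Take $d=1$ and $V=ax^{2}/2$, and at intervals $\delta$ apply
\begin{equation}
K(x,y) \propto \rme^{-\zeta\delta(y-x)^{2}/2}, \qquad \Re\zeta>0. \nonumber
\end{equation}
This is homogeneous and satisfies \eqref{eq:noforce} by parity. From \eqref{eq:energy}, the power is $\Pow=|\zeta|^{2}/(4\Re\zeta)$.

A state $\psi\propto\exp(-\alpha x^{2}/2+\beta x)$ remains Gaussian. A collapse adds $\zeta\delta$ to $\alpha$, whatever the record, and between collapses $d\alpha/dt=\rmi(a-\alpha^{2})$. One period thus changes $\alpha$ by $\delta[\zeta+\rmi(a-\alpha^{2})]+O(\delta^{2})$. By the implicit function theorem there is a fixed point for small $\delta$, which tends to the root of $\alpha^{2}=a-\rmi\zeta$ with $\Re\alpha>0$. Starting at the fixed point, \eqref{eq:meantick} gives
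\begin{equation}
r = \frac{1}{2\delta}\log\left(1+\delta\frac{\Re\zeta}{\Re\alpha}\right) \to \frac{\Re\zeta}{2\Re\alpha} = \left|\Im\sqrt{a-\rmi\zeta}\right| \qquad (\delta\to0).
\end{equation}

For a free particle with $\arg\zeta=-\pi/6$, we have $r^{2}\to3|\zeta|/4$ and $\Pow=|\zeta|/(2\sqrt{3})$. For $d$ independent copies,
\begin{equation}
r \to \frac{1}{2}\left(\frac{6\sqrt{3}\,d\,\Pow}{\hbar}\right)^{1/2},
\end{equation}
which is exactly half of the limit \eqref{eq:rate}, for every $d$ and $\Pow$.

For $a<0$, letting $\zeta\to0$ through real values gives $r\to|a|^{1/2}$ whilst $\Pow\to0$. The term $\Lambda$ therefore cannot be reduced. It is the entropy production rate found for the inverted oscillator by Zurek and Paz~\cite{zurek} and, for the Wehrl entropy, by Kunihiro \emph{et al.}~\cite{kunihiro}.

\subsection{State-independent heating}
Continuous spontaneous localisation~\cite{csl} and the Di\'osi-Penrose model~\cite{diosi} monitor the total smeared mass density. For several particles they are not homogeneous in our sense, because the particles cannot be translated separately. In a time-discretised form of either model, however, $K$ is a real Gaussian amplitude centred on that density, and $\eps(x)$ is a constant, being a sum of single-particle terms that do not depend on position.

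This is enough. \emph{If $A=0$ and each collapse has constant $\eps$, then}\footnote{See Appendix~\ref{app:bounded}.}
\begin{equation}
r^{2} \le 6d\left[20(d+1)^{2}\frac{\Pow}{\hbar}+\sqrt{3}B\right]. \label{eq:uniform}
\end{equation}
The same holds for arbitrary collapses if $\Pow$ is computed with $\sup_{x}\eps(x)$ in place of $\Delta E$. The quadratic law thus survives without any symmetry, although our constant is then no longer proportional to $d$.

\subsection{Arbitrary collapse}
\subsubsection{The logarithmic bound}
If $\eps$ may depend on $x$, a collapse can be arranged so that $\eps$ vanishes wherever the wavefunction does not. We now show that for free particles, $V=0$, this cannot be kept up at a positive rate.

Fix $t_{0}>0$, write $\tau=t+t_{0}$ and define
\begin{equation}
M = \|(x-\tau p)\psi\|^{2}, \qquad D(\psi,t) = h(\psi)+\frac{M}{\tau}-\frac{d}{2}\log(\pi\rme^{2}\tau).
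\end{equation}
Putting $\psi=\rme^{\rmi|x|^{2}/2\tau}\chi$, we have $M=\tau^{2}\|\nabla\chi\|^{2}$ and $h(\psi)=h(\chi)$. The Euclidean logarithmic Sobolev inequality~\cite[Theorem 8.14]{liebloss} states that
\begin{equation}
h(\chi)+\tau\|\nabla\chi\|^{2} \ge \frac{d}{2}\log(\pi\rme^{2}\tau) \nonumber
\end{equation}
for normalised $\chi$ and all $\tau>0$. Hence $D\ge0$.

Under free evolution $M$ is constant, this being the pseudo-conformal law~\cite{ginibre}, whilst\footnote{See Appendix~\ref{app:position}.}
\begin{equation}
\frac{dh}{dt} \le \frac{d}{\tau}+\frac{M}{\tau^{2}}. \label{eq:hrate}
\end{equation}
The last term cancels against the derivative of $M/\tau$, so $D$ grows at a rate of at most $d/(2\tau)$. In a collapse, the mean of $h$ falls by the mean tick. The calculation leading to \eqref{eq:energy}, applied to $(x-\tau p)(\psi\R)$, shows that the mean of $M$ rises by $2\tau^{2}\Delta E$. We may therefore use \eqref{eq:sum} with $L=D$ and $c=2\tau$. \emph{For free particles and every history of collapses,}
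\begin{equation}
\T(t) \le D(\psi_{0},0)+\frac{d}{2}\log\left(1+\frac{t}{t_{0}}\right)+\frac{2}{\hbar}\int_{0}^{t}(s+t_{0})\,dQ(s). \label{eq:general}
\end{equation}

Denote the last integral by $Z(t)$. If $Q$ is bounded, then $Z(t)/t\to0$ by dominated convergence, and so $r=0$. If instead $\T(t)\ge r_{0}t-o(t)$ with $r_{0}>0$, then $Z(t)\ge\hbar r_{0}t/2-o(t)$. Integrating by parts,
\begin{equation}
Q(t) = \frac{Z(t)}{t+t_{0}}+\int_{0}^{t}\frac{Z(s)\,ds}{(s+t_{0})^{2}} \ge \left(\frac{\hbar r_{0}}{2}-o(1)\right)\log\frac{t}{t_{0}}. \label{eq:log}
\end{equation}

The argument also covers exact projections onto regions of configuration space, for which the ticks are precisely the quantities $-\log w$ of Ref.~\cite{vaughan}. Let $1_{U}$ be the indicator function of a region. If $1_{U}\psi$ has finite energy, then $\nabla(1_{U}\psi)=1_{U}\nabla\psi$, since the gradients of $1_{U}\psi$ and $\psi-1_{U}\psi$ vanish almost everywhere on their respective zero sets. The means of the energy and of $M$ are then unchanged. Consequently, such projections either produce infinite mean energy or give $\T(t)\le(d/2)\log(1+t/t_{0})+D(\psi_{0},0)$.

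\subsubsection{A revival model}\label{sec:revival}
We next construct a model with only logarithmic heating. It combines fractional revivals~\cite{averbukh} with the known fact that a wavefunction can be cut at its zeros without changing its mean energy~\cite{waegell}.

Consider first a free particle on a ring of circumference $2\pi$. In a time $\pi$, the mode $\rme^{\rmi nx}$ acquires the phase $1$ for even $n$ and $-\rmi$ for odd $n$, so that
\begin{equation}
u(x) \to \frac{1-\rmi}{2}\,u(x)+\frac{1+\rmi}{2}\,u(x-\pi). \label{eq:revival}
\end{equation}
Let $u$ be smooth and supported in $|x|\le\ell$, where $\ell=1/5$. Choose a smooth periodic function $\vartheta$ equal to $0$ for $|x|\le1$ and to $\pi/2$ for $|x-\pi|\le1$. At each time $t_{n}=n\pi$, apply the collapse
\begin{equation}
K(x,0) = \cos\vartheta(x), \qquad K(x,1) = \sin\vartheta(x). \label{eq:side}
\end{equation}
This selects one of the two copies in \eqref{eq:revival}, each with probability $1/2$. Every tick is $\log2$, and every collapsed state is, up to a phase, a translate of $u$. On a ring, then, entropic time can advance indefinitely with the energy exactly conserved on every branch.

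On the line, we replace $u$ by a periodic comb with a decaying envelope. The envelope gives the comb an uncertain drift velocity, which would eventually carry its teeth into the region where $\eps\ne0$. It is enough, however, to locate the teeth once each time $t$ doubles, at a fixed cost $\eps_{0}$. This gives\footnote{See Appendix~\ref{app:revival}.}
\begin{equation}
\T(t_{n}) \ge n\log2, \qquad Q(t_{n}) \le \eps_{0}\left(1+\log_{2}n\right). \label{eq:comb}
\end{equation}
Rescaling lengths changes rates and energies by the same factor. Any rate $r_{0}$ can therefore be sustained with $Q(t)\le C\hbar r_{0}\log(2+r_{0}t)$, where $C$ is an absolute constant. Hence \eqref{eq:log} is optimal apart from its numerical factor.

%***************************************************************
\section{Discussion}\label{sec:discussion}
%***************************************************************
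\subsection{Subjective vs objective collapse}
The inequalities above concern the energy of the system and do not depend on how collapse is interpreted. The interpretation decides where that energy comes from.

In a spontaneous collapse theory, the relative states are only a mathematical device and $Q$ is created. The qualitative conclusion of Ref.~\cite{vaughan} can then be replaced by three statements about force-free particles whose entropic time advances at a steady rate:
\begin{itemize}
\item[(1)] In unbounded space, if the heating is independent of the state, energy is created with a power at least proportional to $\hbar r^{2}$.
\item[(2)] In unbounded space, with any collapses of the kind defined in Section~\ref{sec:relative}, the energy created diverges, and the slowest possible growth is logarithmic.
\item[(3)] On a ring, with suitably matched state and collapses, no energy need be created at all.
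\end{itemize}

Under subjective collapse, the relative states belong to a real environment, which must supply $Q$. Conservation of the total energy then limits entropic time. Suppose that the environment can supply at most $E_{0}>0$. For homogeneous collapses with $\Lambda=B=0$, we choose $\w^{2}=6\sqrt{3}E_{0}/(\hbar td)$ in \eqref{eq:main} and use \eqref{eq:Srange} to obtain
\begin{equation}
\T(t) \le \left(\frac{6\sqrt{3}\,d\,E_{0}\,t}{\hbar}\right)^{1/2}+O(\log t).
\end{equation}
For free particles and arbitrary collapses, \eqref{eq:general} still gives $r=0$. In both cases, a clock that counts position records cannot keep pace with parametric time on a finite supply of energy.

\subsection{Limits of the results}
The best constant in place of $6\sqrt{3}$ in \eqref{eq:headline} lies between $3\sqrt{3}/2$ and $6\sqrt{3}$, and we have not determined it. Nor do we claim that the dependence on $B$ in \eqref{eq:rate}, or on $d$ in \eqref{eq:uniform}, is optimal. For strongly interacting matter, $B$ may be so large that these inequalities require no heating.

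Continuous models are covered through their time-discretisations, with bounds that are independent of the step size. Dissipative models~\cite{smirne}, whose collapse operators depend on momentum, are not ideal position measurements and are not covered.

\section{Conclusions}
We have related the two effects of collapse that were discussed in Ref.~\cite{vaughan}, the advance of entropic time and the change in energy, by inequalities that need no thermal assumption. For homogeneous collapses of free particles, the least power needed to sustain a rate $r$ lies between $\hbar r^{2}/(6\sqrt{3}\,d)$ and four times that value. The lower bound applies equally to every stable harmonic system. When the collapses may be tailored to the state, the least energy needed by free particles is of order $\hbar r\log t$. For collapses in position, these results give a magnitude to the diffusion established in Ref.~\cite{donadi} and show how much of it remains when translation covariance is given up.

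\appendix
\section{Appendix}
%===============================================================
\subsection{Properties of the phase-space density}\label{app:density}
%===============================================================
\subsubsection{Two representations}
Let $\Gamma=\operatorname{diag}(\sigma_{i}^{2};\w_{i}^{2}\sigma_{i}^{2})$ be the covariance of the smoothing. Let $\varphi>0$ be the wavefunction for which $\varphi^{2}$ is the centred Gaussian with variances $\sigma_{i}^{2}$, and put
\begin{equation}
F(q,p) = \int\rme^{-\rmi p\cdot(x-q)}\varphi(x-q)\psi(x)\,dx. \nonumber
\end{equation}
The Husimi function $|F|^{2}$ is the Wigner function smoothed with variances $\sigma_{i}^{2}$ and $1/(4\sigma_{i}^{2})$. Since $\w_{i}^{2}\sigma_{i}^{2}=3/(4\sigma_{i}^{2})$, we have
\begin{equation}
G(q,p) = \Ex\,|F(q,p-\xi)|^{2}, \label{eq:rep}
\end{equation}
where $\xi$ is a centred Gaussian with variances $1/(2\sigma_{i}^{2})$. As $|F|\le1$, it follows that $G\le1$ and $S_{\w}\ge0$. The upper bound in \eqref{eq:Srange} is the entropy of a product of Gaussians with the same variances as $G$.

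Alternatively, $\Gamma_{0}=\Gamma/\sqrt{3}$ is the covariance of the ground state $\varphi_{0}$ of oscillators with frequencies $\w_{i}$. Hence $G$ is also the convolution of a Gaussian of covariance $\Gamma-\Gamma_{0}>0$ with the probability density $G_{0}(z)=|\iprod{U_{z}\varphi_{0}}{\psi}|^{2}$, where $U_{z}$ is the phase-space displacement. It follows that $G$ is smooth and positive, that $|\log G|\le C(1+|z|^{2})$, and that $G$ and its derivatives are integrable against $1+|z|^{2}$. These bounds are locally uniform in time under the unitary evolution.

\subsubsection{Fisher information}
We show that
\begin{equation}
0 \le J \le \Gamma^{-1}, \qquad J = \int\frac{\nabla G\,\nabla G^{T}}{G}\,dz. \label{eq:fisher}
\end{equation}
For a direction $e=(e_{q},e_{p})$, put $\varphi_{e}=(e_{p}\cdot x-e_{q}\cdot p)\varphi_{0}$. The derivative of $\sqrt{G_{0}}$ along $e$ is at most $|\iprod{U_{z}\varphi_{e}}{\psi}|$ in modulus, and the square of this integrates to $\|\varphi_{e}\|^{2}$ by Plancherel's theorem. The Fisher matrix $J_{0}$ of $G_{0}$ therefore obeys
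\begin{equation}
e\cdot J_{0}e \le 4\|\varphi_{e}\|^{2} = e\cdot\Gamma_{0}^{-1}e \nonumber
\end{equation}
(compare Carlen~\cite{carlen}). We now use the standard argument for Stam's inequality~\cite{stam}. The score $\nabla\log G$ of a sum of two independent variables is the conditional expectation of $m$ times the score of the first plus $1-m$ times that of the second, for any $m$. Thus
\begin{equation}
J \le m^{2}\Gamma_{0}^{-1}+(1-m)^{2}(\Gamma-\Gamma_{0})^{-1}, \nonumber
\end{equation}
which is \eqref{eq:fisher} when $m=1/\sqrt{3}$.

The matrix $\Gamma^{1/2}J\Gamma^{1/2}-\frac{1}{2}$ therefore has norm at most $\frac{1}{2}$. Its off-diagonal entries give
\begin{equation}
|J_{q_{i}p_{i}}| \le \frac{1}{2\w_{i}\sigma_{i}^{2}}. \label{eq:offdiag}
\end{equation}

%===============================================================
\subsection{Time derivative of the phase-space entropy}\label{app:unitary}
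%===============================================================
Since $\partial_{t}G$ is linear in $H$, we may treat the terms of $H$ separately in $dS_{\w}/dt=-\int\partial_{t}G\log G\,dz$. The manipulations are justified by inserting a smooth cut-off function of $z/n$, integrating in time and letting $n\to\infty$, using the bounds of Appendix~\ref{app:density}.

\subsubsection{The quadratic part}
For this part, the Wigner function $W$ obeys $\partial_{t}W=-\nabla\cdot(vW)$, with the divergence-free velocity $v=(p,-Aq-b)$. Gaussian smoothing sends $zW$ to $zG+\Gamma\nabla G$, so that
\begin{equation}
\partial_{t}G = -\nabla\cdot(vG)+\sum_{i}\sigma_{i}^{2}(a_{i}-\w_{i}^{2})\,\partial_{q_{i}}\partial_{p_{i}}G. \label{eq:Gdot}
\end{equation}
The first term changes $G\log G$ by a divergence and contributes nothing. Integrating the second by parts gives $\sum_{i}\sigma_{i}^{2}(a_{i}-\w_{i}^{2})J_{q_{i}p_{i}}$. By \eqref{eq:offdiag}, this is at most the sum in \eqref{eq:unitary}.

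\subsubsection{The anharmonic part}
Consider a single term $\cos(k\cdot x+\theta)$, and define
\begin{equation}
G_{k}(q,p) = G(q,p-k), \qquad C_{k}(q,p) = \Ex\left[F^{*}(q,p-\xi)F(q,p-k-\xi)\right]. \nonumber
\end{equation}
Multiplying $\psi$ by $\rme^{\rmi k\cdot x}$ replaces $F(q,p)$ by $\rme^{\rmi k\cdot q}F(q,p-k)$. The contribution to $\partial_{t}G$ is therefore $j(q,p)-j(q,p+k)$, where $j=\Im[\rme^{\rmi(k\cdot q+\theta)}C_{k}]$. The contribution to $dS_{\w}/dt$ is
\begin{equation}
-\int j\log\frac{G}{G_{k}}\,dz = -\Im\int\rme^{\rmi(k\cdot q+\theta)}\left[C_{k}\log\frac{G}{G_{k}}-(G-G_{k})\right]dz, \label{eq:cosine}
\end{equation}
since the added term integrates to zero over $p$ at each $q$.

Write $G/G_{k}=\rme^{2u}$ and $C_{k}=c\sqrt{GG_{k}}$, where $|c|\le1$ by the Cauchy-Schwarz inequality. The bracket in \eqref{eq:cosine} is $2\sqrt{GG_{k}}\,(uc-\sinh u)$. Now $|1-c|^{2}\le2(1-\Re c)$, and both $u^{2}/2$ and $\sinh|u|-|u|$ are at most $\cosh u-1$. Hence
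\begin{equation}
|uc-\sinh u| \le \frac{u^{2}+|1-c|^{2}}{2}+\sinh|u|-|u| \le 2(\cosh u-\Re c). \nonumber
\end{equation}
The modulus of the bracket is thus at most $2(G+G_{k}-2\Re C_{k})$. By Plancherel's theorem,
\begin{equation}
\int(G+G_{k}-2\Re C_{k})\,dz = \int|1-\rme^{\rmi k\cdot x}|^{2}\varphi(x)^{2}dx \le \sigma^{2}|k|^{2}. \nonumber
\end{equation}
Integrating over $\mu$ gives at most $2\sigma^{2}B=\sqrt{3}B/\w$, which completes \eqref{eq:unitary}.

%===============================================================
\subsection{Entropy change in a homogeneous collapse}\label{app:homogeneous}
%===============================================================
Let $\rho'$ be the density matrix after the collapse, averaged over records,
\begin{equation}
\rho'(x,x') = \iprod{\R(x')}{\R(x)}\,\psi(x)\psi^{*}(x'). \nonumber
\end{equation}
Given $Y=y$, draw $(\tilde{X},\tilde{P})$ from the density $G$ of $\psi_{y}$. Unconditionally, this pair has the density $G$ of $\rho'$. Moreover, $(\tilde{X},Y)$ has the same law as $(X+N,Y)$, where $N$ is an independent Gaussian with variances $\sigma_{i}^{2}$, so we may write $\tilde{X}=X+N$. We have
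\begin{align}
\Ex\,S_{\w}(\psi_{y}) &= S_{\w}(\rho')-I(\tilde{X},\tilde{P};Y), \nonumber\\
I(\tilde{X},\tilde{P};Y) &\ge I(\tilde{X};Y) = I(X;Y)-I(X;Y|\tilde{X}). \nonumber
\end{align}
For any collapse, therefore,
\begin{equation}
\Ex\left[S_{\w}(\psi_{y})+\Delta\T\right]-S_{\w}(\psi) \le \left[S_{\w}(\rho')-S_{\w}(\psi)\right]+I(X;Y|\tilde{X}). \label{eq:split}
\end{equation}
We bound the two terms in turn.

\paragraph{Momentum kicks:}
For a homogeneous collapse, $\iprod{\R(x')}{\R(x)}$ is a continuous, positive-definite function of $x-x'$. By Bochner's theorem it equals $\Ex\,\rme^{\rmi k\cdot(x-x')}$ for a random vector $k$, with $\Ex|k|^{2}=2\eps$. Passing from $\psi$ to $\rho'$ thus adds an independent kick $k$ to the momentum variable of $G$. The resulting increase in entropy is the mutual information between $k$ and the kicked phase-space point. By \eqref{eq:rep}, this point is obtained from $k+\xi$ by adding independent variables. Data processing and the Gaussian bound on entropy give
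\begin{equation}
S_{\w}(\rho')-S_{\w}(\psi) \le I(k;k+\xi) \le \sum_{i}\frac{1}{2}\log\left(1+2\sigma_{i}^{2}\,\Ex k_{i}^{2}\right) \le 2\sigma^{2}\eps. \label{eq:kicks}
\end{equation}

\paragraph{Fine-grained information:}
Put $Y'=Y-\tilde{X}$, using the action of translations on records. Given $X$ and $N$, its density is $|K(X,y+\tilde{X})|^{2}=|K(-N,y)|^{2}$, which depends only on $N$. Hence
\begin{equation}
I(X;Y|\tilde{X}) = I(X;Y'|\tilde{X}) \le I(X,N;Y') = I(N;Y'). \nonumber
\end{equation}
The Gaussian logarithmic Sobolev inequality~\cite{gross} states that, for real $f(N)$,
\begin{equation}
\Ex\left[f^{2}\log\frac{f^{2}}{\Ex f^{2}}\right] \le 2\sum_{i}\sigma_{i}^{2}\,\Ex(\partial_{i}f)^{2}. \nonumber
\end{equation}
As is usual in bounding mutual information by Fisher information~\cite{aras}, we apply it to $f=|K(-N,y)|$ and integrate over $y$. The left-hand side becomes $I(N;Y')$, and so
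\begin{equation}
I(X;Y|\tilde{X}) \le 4\sigma^{2}\eps. \label{eq:fine}
\end{equation}
The sum of \eqref{eq:kicks} and \eqref{eq:fine} is $6\sigma^{2}\eps=3\sqrt{3}\,\Delta E/\w$, which proves \eqref{eq:collapse}.

%===============================================================
\subsection{Collapses with bounded heating}\label{app:bounded}
%===============================================================
Here $A=0$, so that $\w_{i}=\w$ and $\sigma_{i}=\sigma$. We write $\bar{\eps}=\sup_{x}\eps(x)$. Every directional derivative of $\R$ has norm at most $\sqrt{2\bar{\eps}}$, and so
\begin{equation}
\|\R(x)-\R(x')\|^{2} \le 2\bar{\eps}|x-x'|^{2}. \label{eq:lip}
\end{equation}

\subsubsection{A modified entropy}
Let $\eta$ be a further independent momentum noise, with density proportional to $\rme^{-\lambda|\eta|}$ and $\lambda=\sqrt{d+1}/(\w\sigma)$. Then $\Ex|\eta|^{2}=d(d+1)/\lambda^{2}=\w^{2}\sigma^{2}d$. Put $G'(q,p)=\Ex\,G(q,p-\eta)$, and let $S'\ge0$ be its entropy. The purpose of $\eta$ is to make $\log G'$ Lipschitz in $p$, with constant $\lambda$.

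Convolution does not increase the Fisher matrix, so \eqref{eq:fisher} holds for $G'$. The treatment of the anharmonic part is unchanged, with $\xi+\eta$ in place of $\xi$. Equation \eqref{eq:Gdot} acquires the extra term $\nabla_{q}\cdot\Ex[\eta\,G(q,p-\eta)]$. By the Cauchy-Schwarz inequality and \eqref{eq:fisher}, this contributes
\begin{equation}
\int\Ex[\eta\,G(q,p-\eta)]\cdot\nabla_{q}\log G'\,dz \le \left(\Ex|\eta|^{2}\,\frac{d}{\sigma^{2}}\right)^{1/2} = \w d. \nonumber
\end{equation}
Thus
\begin{equation}
\frac{dS'}{dt} \le \frac{3\w d}{2}+\frac{\sqrt{3}B}{\w}. \label{eq:unitary2}
\end{equation}
Inequality \eqref{eq:split} holds for $S'$ with the same proof, and we again bound its two terms.

\subsubsection{Disturbance of the momentum}
Let $\Phi$ be the averaged collapse, which maps $\ket{\psi}\bra{\psi}$ to $\rho'$, and let $\gamma_{v}$ be the centred Gaussian with variance $v$ in each direction. For an unnormalised state $\chi$, let $\Delta_{0}$ be the change in its momentum distribution under $\Phi$, and put $\Delta_{v}=\Delta_{0}*\gamma_{v}$. We first show that
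\begin{equation}
\|\Delta_{v}\|_{1} \le \frac{(d+1)\bar{\eps}}{v}\|\chi\|^{2}. \label{eq:L1}
\end{equation}

Convolving the momentum distribution with $\gamma_{v}$ is equivalent to replacing $\ket{\chi}\bra{\chi}$ by $\int\ket{\chi_{a}}\bra{\chi_{a}}da$, where $\chi_{a}(x)=\gamma_{1/(4v)}(x-a)^{1/2}\chi(x)$. This operation commutes with $\Phi$. For each $a$, write
\begin{equation}
\R(x) = [1+\beta(x)]\,\R(a)+\R_{\perp}(x), \qquad \iprod{\R(a)}{\R_{\perp}(x)} = 0. \nonumber
\end{equation}
Then $|1+\beta|\le1$, and $\|\R_{\perp}\|^{2}\le2\bar{\eps}|x-a|^{2}$ by \eqref{eq:lip}. With $x_{s}=a+s(x-a)$, condition \eqref{eq:noforce} allows us to write
\begin{equation}
\beta(x) = \int_{0}^{1}\iprod{\R(a)-\R(x_{s})}{(x-a)\cdot\nabla\R(x_{s})}\,ds, \nonumber
\end{equation}
so that $|\beta|\le\bar{\eps}|x-a|^{2}$. Now $\Phi(\ket{\chi_{a}}\bra{\chi_{a}})$ is the sum of the rank-one operator formed from $(1+\beta)\chi_{a}$ and a positive operator of trace $\|\R_{\perp}\chi_{a}\|^{2}$. It differs from $\ket{\chi_{a}}\bra{\chi_{a}}$ in trace norm by at most $2\|\chi_{a}\|\|\beta\chi_{a}\|+\|\R_{\perp}\chi_{a}\|^{2}$. Integrating over $a$, and using the Cauchy-Schwarz inequality with the Gaussian moments, we obtain at most
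\begin{equation}
\frac{2\bar{\eps}}{4v}\left(\sqrt{d(d+2)}+d\right)\|\chi\|^{2}, \nonumber
\end{equation}
which implies \eqref{eq:L1}.

Next, let $f(p)$ have Lipschitz constant $\lambda$. Since $|f-f*\gamma_{v}|\le\lambda\sqrt{vd}$,
\begin{equation}
\left|\int f\,(\Delta_{v}-\Delta_{2v})\,dp\right| = \left|\int(f-f*\gamma_{v})\,\Delta_{v}\,dp\right| \le \frac{\lambda\sqrt{d}\,(d+1)\bar{\eps}}{\sqrt{v}}\|\chi\|^{2}. \nonumber
\end{equation}
We sum this over $v,2v,4v,\ldots$. The remainder $\int(f*\gamma_{2^{n}v})\Delta_{0}\,dp$ tends to zero. Indeed, $\Delta_{0}$ has zero mass, zero mean by \eqref{eq:noforce} and a finite second absolute moment, whilst the Hessian of $f*\gamma_{2^{n}v}$ is uniformly $O(2^{-n/2})$. Hence
\begin{equation}
\left|\int f\,\Delta_{v}\,dp\right| \le (2+\sqrt{2})\frac{\lambda\sqrt{d}\,(d+1)\bar{\eps}}{\sqrt{v}}\|\chi\|^{2}. \label{eq:W1}
\end{equation}

Finally, the positivity of relative entropy gives
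\begin{equation}
S'(\rho')-S'(\psi) \le -\int\left(G'_{\rho'}-G'_{\psi}\right)\log G'_{\psi}\,dz. \nonumber
\end{equation}
At fixed $q$, the integral over $p$ has the form \eqref{eq:W1}, with $\chi(x)=\varphi(x-q)\psi(x)$, $v=1/(2\sigma^{2})$ and $f(p)=-\Ex\log G'_{\psi}(q,p+\eta)$. As $\int\|\chi\|^{2}dq=1$,
\begin{equation}
S'(\rho')-S'(\psi) \le (2+2\sqrt{2})\sqrt{d}\,(d+1)^{3/2}\,\frac{\bar{\eps}}{\w} \le 5(d+1)^{2}\frac{\bar{\eps}}{\w}. \label{eq:kicks2}
\end{equation}

\subsubsection{Fine-grained information}
Let $X_{s}=X+\sqrt{s}\,Z$, with $Z$ an independent standard Gaussian. By de Bruijn's identity~\cite{stam}, the derivative of the entropy of $X_{s}$ is half the mean square of its score, and that score is $-\Ex[Z|X_{s}]/\sqrt{s}$. Applying this with and without conditioning on $Y$,
\begin{equation}
-\frac{d}{ds}I(X_{s};Y) = \frac{1}{2s}\,\Ex\left|\Ex[Z|X_{s},Y]-\Ex[Z|X_{s}]\right|^{2}. \label{eq:debruijn}
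\end{equation}
Let $\Ex_{s}$ denote expectation given $X_{s}$, and let $(X',Z')$ be a conditionally independent copy of $(X,Z)$. Put $m=|K(X,y)|$ and $m'=|K(X',y)|$. The conditional density of $Y$ is $\Ex_{s}m^{2}$, and at $Y=y$ the difference in \eqref{eq:debruijn} is
\begin{equation}
\frac{\Ex_{s}\left[(Z-Z')(m-m')(m+m')\right]}{2\,\Ex_{s}m^{2}}. \nonumber
\end{equation}
By the Cauchy-Schwarz inequality, its squared length times $\Ex_{s}m^{2}$ is at most $\Ex_{s}[|Z-Z'|^{2}(m-m')^{2}]$. Since $X-X'=\sqrt{s}\,(Z'-Z)$, \eqref{eq:lip} gives $\int(m-m')^{2}dy\le2\bar{\eps}s|Z-Z'|^{2}$. The right-hand side of \eqref{eq:debruijn} is therefore at most
\begin{equation}
\bar{\eps}\,\Ex|Z-Z'|^{4} \le 16\,\bar{\eps}\,\Ex|Z|^{4} = 16\,d(d+2)\,\bar{\eps}. \nonumber
\end{equation}
As $s\to0$, $I(X_{s};Y)\to I(X;Y)$ by data processing and lower semicontinuity. Integrating up to $s=\sigma^{2}$,
\begin{equation}
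I(X;Y|\tilde{X}) \le 16\,d(d+2)\,\sigma^{2}\bar{\eps} \le 15(d+1)^{2}\frac{\bar{\eps}}{\w}. \label{eq:fine2}
\end{equation}

Inserting \eqref{eq:unitary2}, \eqref{eq:kicks2} and \eqref{eq:fine2} into \eqref{eq:sum}, with $\bar{\eps}$ in place of $\Delta E$, we have
\begin{equation}
r \le \frac{3\w d}{2}+\frac{20(d+1)^{2}\Pow+\sqrt{3}B}{\w}. \nonumber
\end{equation}
Minimising over $\w$ gives \eqref{eq:uniform}.

%===============================================================
\subsection{Time derivative of the position entropy}\label{app:position}
%===============================================================
Suppose first that $\psi$ is a Schwartz function, with density $n=|\psi|^{2}$ and current $j=\Im(\psi^{*}\nabla\psi)$. For $\delta>0$, the continuity equation gives
\begin{equation}
\frac{d}{dt}\int\left[\delta\log\delta-(n+\delta)\log(n+\delta)\right]dx = -\int\frac{j\cdot\nabla n}{n+\delta}\,dx. \nonumber
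\end{equation}
As $\delta\to0$, the integrand on the left increases to $-n\log n$. That on the right is bounded by $|\nabla\psi|^{2}$. We may therefore integrate in time and take the limit. With $\psi=\rme^{\rmi|x|^{2}/2\tau}\chi$, we have $j=nx/\tau+\Im(\chi^{*}\nabla\chi)$ and $\nabla n=2\Re(\chi^{*}\nabla\chi)$, so
\begin{equation}
\frac{dh}{dt} = \frac{d}{\tau}-\int_{n>0}\frac{2\Re(\chi^{*}\nabla\chi)\cdot\Im(\chi^{*}\nabla\chi)}{|\chi|^{2}}\,dx \le \frac{d}{\tau}+\|\nabla\chi\|^{2}. \nonumber
\end{equation}
This is \eqref{eq:hrate}.

A general state can be approximated by Schwartz functions in the norm $\|\psi\|+\|x\psi\|+\|\nabla\psi\|$, in which free evolution and $M$ are continuous. The densities then converge in $L^{1}$, with bounded second moments and, by Sobolev's inequality, bounded $L^{s}$ norms for some $s>1$. Their entropies therefore converge. The time-integrated form of \eqref{eq:hrate}, which is all that we use, follows.

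%===============================================================
\subsection{The revival model on the line}\label{app:revival}
%===============================================================
We write the state in Bloch form,
\begin{equation}
\psi(x) = \int_{-1/4}^{1/4}\rme^{\rmi\kappa x}u_{\kappa}(x)\,d\kappa, \nonumber
\end{equation}
with each $u_{\kappa}$ of period $2\pi$. Then $\|\psi\|^{2}$ is proportional to $\int\|u_{\kappa}\|^{2}d\kappa$, the latter norm being taken over one period. Free evolution for a time $t$ acts on $u_{\kappa}$ as on the ring, together with a translation by $\kappa t$ and a phase. A periodic $K$ multiplies each $u_{\kappa}$ separately. We start with $u_{\kappa}=f(\kappa)u$, where $u$ is as in Section~\ref{sec:revival} and $f$ is smooth and supported in $|\kappa|\le1/4$, so that $\psi_{0}$ is a Schwartz function.

We maintain the following property. After step $n$, the records determine $c\in\{0,\pi\}$ and an estimate $\hat{\kappa}$ such that every non-zero $u_{\kappa}$ is supported within $\ell$ of $c+\kappa t_{n}$, modulo $2\pi$, and has
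\begin{equation}
|\kappa-\hat{\kappa}|\,t_{m} \le 4\ell, \label{eq:track}
\end{equation}
where $m$ is the least of $1,2,4,\ldots$ that exceeds $n$. This holds at $n=0$ with $c=\hat{\kappa}=0$, since $\pi/4<4/5$.

Suppose that it holds after step $n-1$, so that $n\le m$. By \eqref{eq:revival}, each $u_{\kappa}$ consists at time $t_{n}$ of two pieces of equal norm. By \eqref{eq:track}, these lie within $5\ell=1$ of $\hat{\kappa}t_{n}$ and $\hat{\kappa}t_{n}+\pi$. We apply \eqref{eq:side}, translated by $\hat{\kappa}t_{n}$. It acts on the state as a projection with probability $1/2$, and its record determines the new $c$. The tick is $\log2$, and $\Delta E=0$ because $\eps$ vanishes on the support of $\psi$.

If $n=m$, we then apply a second collapse $K(x,y)=g(y-x)$, with $y$ on the ring. Here $g$ is a fixed, smooth, real, normalised periodic function supported within $\ell$ of the origin, so the cost is $\eps_{0}=\|g'\|^{2}/2$. Supports can only shrink, and $u_{\kappa}$ survives only if $\kappa t_{n}$ lies within $2\ell$ of $y-c$, modulo $2\pi$. The values of $\kappa t_{n}$ were already confined to an interval of length $8\ell$. Since $12\ell<2\pi$, the surviving values lie in a single known interval of length $4\ell$. Taking its centre as the new $\hat{\kappa}t_{n}$ establishes \eqref{eq:track} with $m$ doubled.

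There are $n$ collapses of the first kind up to time $t_{n}$, and at most $1+\log_{2}n$ of the second. As ticks are never negative, this proves \eqref{eq:comb}.

\end{document}
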